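\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title[Unitary representations of generalized Onsager algebras]
{Unitary representations of generalized Onsager algebras and the rigidity of $K(E_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

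\begin{document}
\begin{abstract}
The generalized Onsager algebra $\kk(A)$ consists of the vectors in the Kac-Moody algebra $\g(A)$ that are fixed by the Chevalley involution. We classify its unitary representations by bounded operators when $A$ is of type $E_n$ with $n\geq 10$. They all factor through the image of the spinor representation, which is $\so_{32}$ for $E_{10}$ and $\mathfrak{sl}_{32}$ for $E_{11}$. We show that the kernel of the spinor representation is generated by one commutator. For every other indecomposable symmetrizable $A$ of infinite type we construct uncountably many irreducible unitary representations of a fixed finite dimension.
\end{abstract}
\maketitle

\section{Introduction}

Let $A=(a_{ij})_{i,j=1}^n$ be a symmetrizable generalized Cartan matrix, and write $\ii=\sqrt{-1}$. The generalized Onsager algebra $\kk(A)$ has generators $Y_1,\ldots,Y_n$ and relations
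\begin{equation}\label{rel}
\prod_{k=0}^{-a_{ij}}\bigl(\ad Y_i+\ii(a_{ij}+2k)\bigr)Y_j=0,\qquad i\neq j.
\end{equation}
Type $A_1^{(1)}$ gives the Lie algebra that Onsager \cite{O} used to solve the Ising model. By results of Berman \cite{Be} and Stokman \cite{S}, $\kk(A)$ is the fix-point Lie subalgebra of the Chevalley involution of the Kac-Moody algebra $\g(A)$. The real Lie algebra generated by the $Y_i$ is called the maximal compact subalgebra of the split real form.

The finite dimensional irreducible representations of $\kk(A)$ are understood when $A$ is of finite or affine type. In the affine case they are built from evaluation representations and depend on continuous parameters \cite{DR,NSS}. For indefinite $A$ the subject has mainly been driven by supergravity, where $\kk(E_{10})$ and $\kk(E_{11})$ are expected to act on the fermions. The spin $\frac12$ and spin $\frac32$ representations were found in this way \cite{dBHP,DKN}. Representations of spin $\frac52$ and $\frac72$ followed in \cite{KN}, see also \cite{LK}. Hainke, K\"ohl and Levy \cite{HKL} extended the spin $\frac12$ representation to all symmetrizable $A$.

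The spin $\frac12$ representation has compact image. Kleinschmidt, Nicolai and Vigan\`o \cite{KNV} observed that the higher spin quotients of $\kk(E_{10})$ are noncompact, although the maximal compact subalgebra carries a definite invariant form; see also \cite[\S1]{KKLN}. This raises the question which compact quotients, or equivalently which finite dimensional unitary representations, exist at all.

We answer this question for the whole $E_n$ series, and we show that the answer characterizes this series. Write $\s_n$ for the image of $\kk(E_n)$ in the Clifford algebra on $n$ generators. It is a finite dimensional semisimple Lie algebra, listed in \eqref{table}. A representation on a Hilbert space is called \emph{bounded unitary} if the $Y_i$ act by bounded skew-adjoint operators.

\begin{thm}\label{main}
Let $A$ be an indecomposable symmetrizable generalized Cartan matrix which is not of finite type.\\
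{\bf a.} If $A$ is of type $E_n$ with $n\geq10$, then every bounded unitary representation of $\kk(A)$ factors through $\s_n$. The irreducible ones are therefore finite dimensional, and they are parametrized by the dominant integral weights of $\s_n$.\\
{\bf b.} For every other $A$ there is an $N$ such that $\kk(A)$ has uncountably many inequivalent irreducible unitary representations of dimension $N$ in which all eigenvalues of the $Y_i$ lie in $\frac{\ii}{2}\Z$.
\end{thm}

In type $E_n$ each $Y_i$ lies in a copy of $\so_3$, so boundedness means that only finitely many spins occur, with arbitrary multiplicities. Part {\bf a} implies that the maximal compact subgroup $K(E_{10})$ has a largest compact Lie quotient, namely the half-spin group $\mathrm{Spin}(32)/\Z_2$ (Corollary \ref{group}). We do not classify the non-unitary finite dimensional representations, nor the unitary representations with unbounded generators.

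Both parts of the theorem come from the fact that $E_8$ is the only irreducible simply laced finite root system without a minuscule weight. For part {\bf a} this fact enters through a twisted version of the selection rule of Gepner and Witten \cite{GW}, applied to the basic representation of $E_9$. Finite dimensional $\kk$-quotients of basic representations were studied before by K\"onig \cite{Ko}. The selection rule forces one commutator to vanish in every bounded unitary representation. We then prove that this commutator generates the kernel of $\kk(E_n)\to\s_n$. For $n=10$ the first elements of this kernel were found in \cite{DKN}. For part {\bf b} we use the ansatz of \cite{KN,LK} for spin $\frac32$, with a new family of unitary Weyl group representations in place of the reflection representation.

The paper is organized as follows. Section \ref{sec2} fixes notation and treats a game on Dynkin diagrams which is used in both parts. Section \ref{sec3} concerns the restriction of representations from $\kk(E_{10})$ to $\kk(E_9)$. In Section \ref{sec4} we give a presentation of $\s_n$ and prove Theorem \ref{main}\,{\bf a}. Section \ref{sec5} contains the proof of Theorem \ref{main}\,{\bf b}.

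\section{The generalized Onsager algebra and its diagram}\label{sec2}

\subsection{Notation}
We follow \cite{Ka} for Kac-Moody algebras. The Chevalley involution $\omega$ of $\g(A)$ satisfies $\omega(e_i)=-f_i$, and we identify $\kk(A)$ with its fix-point Lie subalgebra by $Y_i=e_i-f_i$. When $\kk(A)$ is filtered by the length of commutators in the $Y_i$, the associated graded Lie algebra is the subalgebra $\mathfrak{n}(A)$ generated by the $e_i$ \cite[Thm.~2.7]{S}.

We identify a simply laced $A$ with its Dynkin diagram, a finite simple graph, and write $i\sim j$ for adjacent vertices. The relations \eqref{rel} then read
\begin{equation}\label{relsl}
[Y_i,[Y_i,Y_j]]=-Y_j\quad(i\sim j),\qquad [Y_i,Y_j]=0\quad(i\not\sim j).
\end{equation}

The operator $\ad Y_i$ is locally finite. The automorphism $\tilde s_i:=\exp(\frac{\pi}{2}\ad Y_i)$ lifts the simple reflection $s_i$ and preserves every ideal of $\kk(A)$. For a real root $\beta$ the space $\kk_\beta:=\kk(A)\cap(\g_\beta\oplus\g_{-\beta})$ is a line, and $\tilde s_i\kk_\beta=\kk_{s_i\beta}$.

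\subsection{A game on the diagram}
Let $\Gamma$ be a finite simple graph with vertex set $I$. We need the following description of the Weyl group action modulo $2$, cf.\ \cite{Re}.

\begin{defi}
A \emph{position} is a vector $\xi\in\F_2^I$. The move $i\in I$ is \emph{legal} at $\xi$ if $\xi_i=1$. It leads to the position $s_i\xi$ obtained by adding $1$ to $\xi_j$ for all $j\sim i$. A word $(i_1,\ldots,i_k)$ is legal at $\xi$ if its letters can be played in this order, starting from $\xi$.
\end{defi}

Let $R(\Gamma)$ be the right-angled Coxeter group generated by involutions $r_i$ ($i\in I$), with $r_ir_j=r_jr_i$ for $i\not\sim j$. The \emph{value} of the word $(i_1,\ldots,i_k)$ is $r_{i_k}\cdots r_{i_1}$. We use the following standard facts, see \cite{Da}.

A word is reduced in $R(\Gamma)$ if and only if any two occurrences of a letter $i$ are separated by a letter $j\sim i$. Every word can be made reduced by swapping consecutive commuting letters and deleting subwords $(i,i)$. Two reduced words with the same value differ by swaps. Finally, the kernel of the abelianization $R(\Gamma)\to\F_2^I$ is torsion free.

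\begin{prop}\label{game}
Let $\Gamma$ be connected.\\
{\bf a.} Suppose that $\Gamma$ is of type $E_n$ $(n\geq6)$. If two words are legal at the same position, and each letter occurs in them with the same parity, then they have the same value.\\
{\bf b.} Suppose that $\Gamma$ is not of type $A_n$, $D_n$ or $E_n$ for any $n$. Then there is a position at which arbitrarily long reduced words are legal.
\end{prop}
\begin{proof}
{\bf a.} Let $G_\xi$ be the set of values of the words that are legal at $\xi$. Swaps and deletions preserve legality, so each element of $G_\xi$ is the value of a legal reduced word. In a legal word, two consecutive occurrences of $i$ are separated by an even number of letters $j\sim i$. If the word is reduced, this number is at least two. No sequence of swaps then produces a subword $(i,i)$ or $(i,j,i)$, so the word is a reduced expression of a fully commutative element of the Weyl group. By Stembridge \cite{St} (see also \cite{F}), the Weyl group of type $E_n$ has only finitely many fully commutative elements, for every $n$. Hence $G_\xi$ is finite.

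The two given words, with values $g_1$ and $g_2$, end at the same position. The first word followed by the reverse of the second is therefore legal at $\xi$ and returns to $\xi$. So all positive powers of $g_2^{-1}g_1$ lie in $G_\xi$. This element has finite order and lies in the kernel of $R(\Gamma)\to\F_2^I$, hence it is trivial.

{\bf b.} The graph $\Gamma$ has an induced subgraph $\Gamma_0$ of type $A_m^{(1)}$ $(m\geq2)$, $D_m^{(1)}$, $E_6^{(1)}$ or $E_7^{(1)}$. Indeed, excluding the first two types leaves the paths and the trees with three arms, and excluding the last two leaves the types $A$, $D$ and $E$.

Label the vertices of $\Gamma_0$ by the simple roots and the lowest root of the underlying finite root system, and denote these roots by $\beta_i$. Let $\mu$ lie in the Weyl group orbit of a minuscule weight. The numbers $\mu_i:=(\mu,\beta_i)$ belong to $\{0,\pm1\}$. They are not all zero, and they satisfy a linear relation with positive coefficients. So $\mu_i=1$ for some $i$. Replace $\mu$ by $\mu-\beta_i$, which lies in the same orbit, and repeat.

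This produces an infinite word. It is legal at any position which restricts to $(\mu_i \bmod 2)$ on $\Gamma_0$. Between two consecutive occurrences of $i$ the number $\mu_i$ rises from $-1$ to $1$, so some $j\sim i$ is played in between. Hence all initial segments are reduced.
\end{proof}

The words in part {\bf b} are familiar from the theory of full heaps \cite{Gr}.

\section{Restriction to the affine subalgebra}\label{sec3}

We realize the root lattice of $E_n$ as $\{x\in\Z^n \mid \sum_ix_i\in3\Z\}$, with bilinear form and simple roots
\begin{equation}\label{roots}
\begin{gathered}
(x,x')=\sum_ix_ix_i'-\frac19\Bigl(\sum_ix_i\Bigr)\Bigl(\sum_ix_i'\Bigr),\\
\alpha_1=\epsilon_1+\epsilon_2+\epsilon_3,\qquad \alpha_i=\epsilon_i-\epsilon_{i-1}\quad(2\leq i\leq n).
\end{gathered}
\end{equation}
Write $\kk_n:=\kk(E_n)$, and $W_n$ for the Weyl group. For $m\leq n$ the subalgebra of $\kk_n$ generated by $Y_1,\ldots,Y_m$ is $\kk_m$.

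\subsection{The loop presentation}
The derived algebra of $\g(E_9)$ is $\mathfrak{e}_8[t,t^{-1}]\oplus\C c$. We put $x[k]:=x\otimes t^k$, so that $\omega(x[k])=\omega(x)[-k]$, see \cite[\S3.2]{S}. The eigenspace decomposition of $\mathfrak{e}_8$ under $\omega$ is $\so_{16}\oplus\mathfrak{p}$, with $\mathfrak{p}$ a half-spin representation. With $u:=t+t^{-1}$ we get
\[
\kk_9=\so_{16}[u]\oplus(t-t^{-1})\mathfrak{p}[u].
\]
Evaluation at $t=a$ maps $\kk_9$ onto $\mathfrak{e}_8$ if $a\neq\pm1$, and onto $\so_{16}$ if $a=\pm1$. Let $\Sigma\subset\C^\times$ be a finite set on which $a\mapsto a+a^{-1}$ is injective. Then simultaneous evaluation at $\Sigma$ maps $\kk_9$ onto the direct sum of these simple Lie algebras.

By \cite{NSS}, every finite dimensional irreducible representation of a perfect equivariant map algebra is an evaluation representation. The algebra $\kk_9$ is perfect by \eqref{relsl}. Hence a finite dimensional $\kk_9$-module is completely reducible if and only if the action has the form
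\begin{equation}\label{eval}
y\mapsto\sum_{a\in\Sigma}\rho_a(y(a)),
\end{equation}
with commuting representations $\rho_a$ of $\mathfrak{e}_8$ (of $\so_{16}$ if $a=\pm1$). This class of modules is closed under tensor products and duals.

The common kernel of the evaluations at $1$ and $-1$ is the ideal
\[
J:=(t-t^{-1})^2\so_{16}[u]\oplus(t-t^{-1})\mathfrak{p}[u].
\]
We have $\kk_9/J\simeq\so_{16}\oplus\so_{16}$ and $[\kk_9,J]=J$.

Let $\theta$ be the highest root of $\mathfrak{e}_8$. Choose an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $e\in\g_\theta$, $f=-\omega(e)$ and $Y_9=f[1]-e[-1]$. Put $y_\theta:=e-f$.

\begin{lem}\label{Jgen}
The ideal $J$ of $\kk_9$ is generated by $[Y_9,y_\theta]$.
\end{lem}
\begin{proof}
We have $[Y_9,y_\theta]=-(t-t^{-1})h$. Since $\mathfrak{p}$ is an irreducible nontrivial $\so_{16}$-module, this element generates $(t-t^{-1})\mathfrak{p}[u]$ under $\so_{16}[u]$. Now use $[\mathfrak{p},\mathfrak{p}]=\so_{16}$.
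\end{proof}

\subsection{Quotients of the basic representation}
Let $L\subset\g(E_{10})$ be the $\g(E_9)$-module generated by $f_{10}$. The vector $f_{10}$ is killed by $e_1,\ldots,e_9$, and $[h_i,f_{10}]=\delta_{i,9}f_{10}$ for $i\leq9$. So $L$ is the basic representation, on which $c$ acts as $1$. We have $L=U(\kk_9)f_{10}$, because $\kk_9$ is a complement of the Borel subalgebra. The map
\[
\iota:L\to\kk_{10},\qquad \iota(v):=v+\omega(v)
\]
is $\kk_9$-equivariant, and $\iota(f_{10})=-Y_{10}$.

For $x\in\mathfrak{e}_8$ put $x(z):=\sum_{k\in\Z}x[-k]z^k$. On an integrable highest weight module of level one we have
\begin{equation}\label{null}
e(z)^2=0,
\end{equation}
see \cite[\S6.6]{LL}.

\begin{prop}\label{selection}
Every finite dimensional completely reducible quotient of the $\kk_9$-module $L$ is annihilated by $J$.
\end{prop}
\begin{proof}
Let $\phi:L\to V$ be such a quotient, with action \eqref{eval}. Fix $a\in\Sigma\setminus\{\pm1\}$. We have to show that $\rho_a=0$.

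Split $x(z)=x^{\kk}(z)+x^+(z)$, where
\[
x^{\kk}(z):=\sum_{k>0}\bigl(x[-k]+\omega(x)[k]\bigr)z^k,\qquad
x^+(z):=\sum_{k\geq0}x[k]z^{-k}-\sum_{k>0}\omega(x)[k]z^k.
\]
For $v\in L$ the series $x^+(z)v$ is a Laurent polynomial. The coefficients of $x^{\kk}(z)$ lie in $\kk_9$, and $x^{\kk}(z)$ acts on $V$ as the expansion at $z=0$ of
\[
R_x(z):=\sum_{b\in\Sigma}\rho_b\Bigl(\frac{z}{b-z}\,x+\frac{bz}{1-bz}\,\omega(x)\Bigr).
\]
Therefore
\begin{equation}\label{onepoint}
\phi(x(z)v)=R_x(z)\phi(v)+\phi(x^+(z)v)
\end{equation}
is a rational function with at most a simple pole at $z=a$. Since $a^{-1}\notin\Sigma$, its residue there is $-a\rho_a(x)\phi(v)$.

On $L$ we have
\[
[e^+(z),e(w)]=\sum_{k>0}\sum_{l\in\Z}\bigl(-h[k-l]+k\delta_{k,l}\bigr)z^kw^l
=-\frac{zw}{1-zw}h(w)+\frac{zw}{(1-zw)^2}.
\]
Apply \eqref{onepoint} to the coefficients of $e(w)v$ and move $e^+(z)$ to the right. All resulting terms lie in $V[[z,w]][z^{-1},w^{-1}]$, so we may set $w=z$. By \eqref{null} this gives
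\[
0=R_e(z)\phi(e(z)v)+\phi\bigl(e(z)e^+(z)v\bigr)-\frac{z^2}{1-z^2}\phi(h(z)v)+\frac{z^2}{(1-z^2)^2}\phi(v).
\]
This is an identity of rational functions. The last three terms have at most a simple pole at $z=a$, by \eqref{onepoint} and because $a\neq\pm1$. In the first term the coefficient of $(z-a)^{-2}$ is $a^2\rho_a(e)^2\phi(v)$. Hence $\rho_a(e)^2=0$.

Every highest weight $\lambda$ of $\rho_a$ thus satisfies $\lambda(h)\leq1$. All coefficients of the highest root of $E_8$ are at least $2$, so $\lambda=0$.
\end{proof}

\begin{prop}\label{killJ}
Let $V$ be a $\kk_{10}$-module which is a sum of finite dimensional irreducible $\kk_9$-modules. Then $JV=0$.
\end{prop}
\begin{proof}
For a finite dimensional $\kk_9$-submodule $F\subseteq V$ consider the $\kk_9$-equivariant map
\begin{equation}\label{phiF}
\phi_F:L\to\Hom(F,V),\qquad \phi_F(v):=\iota(v)|_F.
\end{equation}
Its target is a sum of finite dimensional irreducible modules and its image is cyclic. So the image is finite dimensional and completely reducible, and $J$ kills it by Proposition \ref{selection}. Hence the actions of $J$ and $\iota(L)$ on $V$ commute.

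The elements of $\kk_{10}$ which commute with $J$ on $V$ form a subalgebra that is stable under $\ad\kk_9$. It contains $Y_{10}$ and $[Y_{10},Y_9]$, so it contains $Y_9$ by \eqref{relsl}. Continuing along the diagram we find that it contains all $Y_i$. Thus $J=[\kk_9,J]$ acts as zero.
\end{proof}

\subsection{Bounded unitary representations}
Proposition \ref{killJ} applies to all finite dimensional unitary representations. For Hilbert spaces we need the next lemma, which is an analogue of results in \cite{NS}. Irreducibility refers here to closed invariant subspaces.

\begin{lem}\label{findim}
An irreducible bounded unitary representation $\mathcal{H}$ of $\kk_9$ is finite dimensional.
\end{lem}
\begin{proof}
Let $\mathfrak{t}$ be the complexification of a maximal abelian subalgebra of the compact real form of $\kk_8=\so_{16}$. It is a Cartan subalgebra of $\mathfrak{e}_8$. A choice of positive roots gives a decomposition $\kk_9=\mathfrak{m}_-\oplus\mathfrak{t}[u]\oplus\mathfrak{m}_+$.

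The action of $\so_{16}$ integrates to $\mathrm{Spin}(16)$, and by boundedness $\mathcal{H}$ has only finitely many $\mathfrak{t}$-weights. Let $\lambda$ be a maximal one. For $0\neq v\in\mathcal{H}_\lambda$ the space $U(\kk_9)v$ is dense in $\mathcal{H}$, so $U(\mathfrak{t}[u])v$ is dense in $\mathcal{H}_\lambda$. Thus $\mathcal{H}_\lambda$ is an irreducible representation of a commutative $*$-algebra, and $\mathcal{H}_\lambda=\C v$.

Integrable highest weight modules over a current algebra are finite dimensional \cite{CP,CFK}. This applies to $U(\so_{16}[u])v$, so $P(u)\so_{16}[u]$ kills $v$ for some nonzero polynomial $P$. Consider the ideal $\mathfrak{a}:=P(u)\kk_9$, which has finite codimension. The space $\mathfrak{a}v$ is stable under $\mathfrak{t}[u]\oplus\mathfrak{m}_+$, and its weights are lower than $\lambda$. The submodule it generates is therefore orthogonal to $v$, hence zero.

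So $\mathfrak{a}$ kills $U(\kk_9)v=U(\mathfrak{m}_-)v$, and the weight spaces of this dense subspace are finite dimensional. There are only finitely many of them.
\end{proof}

\begin{prop}\label{bounded}
Every bounded unitary representation of $\kk_{10}$ annihilates $J$.
\end{prop}
\begin{proof}
We first claim that an equivariant map $\phi$ from $L$ to a bounded unitary representation of $\kk_9$ has finite dimensional image. We may assume that $v:=\phi(f_{10})$ is a unit vector. Let $\mathcal{B}$ be the unital $C^*$-algebra generated by the action of $\kk_9$ on the target. Consider the states $\psi$ of $\mathcal{B}$ with $\psi(b^*b)=0$ for all $b\in U(\kk_9)$ that annihilate $f_{10}$. They form a weak$^*$ compact face of the state space, which contains the vector state of $v$.

An extreme point $\psi$ of this face is a pure state. Its GNS representation is finite dimensional by Lemma \ref{findim}, and it is a quotient of $L$. So $\psi(y^*y)=0$ for $y\in J$, by Proposition \ref{selection}. The Krein-Milman theorem gives $Jv=0$, hence $J\phi(L)=0$. A bounded unitary representation of $\kk_9/J\simeq\so_{16}\oplus\so_{16}$ is a finite sum of isotypic components, so each of its vectors generates a finite dimensional submodule. This proves the claim.

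Now suppose that $J$ acts nontrivially in a bounded unitary representation of $\kk_{10}$. Let $\mathcal{B}_9\subseteq\mathcal{B}_{10}$ be the unital $C^*$-algebras generated by $\kk_9$ and $\kk_{10}$. There is an irreducible representation $F_0$ of $\mathcal{B}_9$ with $JF_0\neq0$. It is finite dimensional by Lemma \ref{findim}. By \cite[Prop.~2.10.2]{Di} it is contained in the restriction of a representation $\mathcal{H}$ of $\mathcal{B}_{10}$.

Let $V\subseteq\mathcal{H}$ be the sum of all finite dimensional $\kk_9$-submodules $F$. Apply the claim to the map $\phi_F:L\to\Hom(F,\mathcal{H})$ defined as in \eqref{phiF}. It shows that $Y_{10}F$ lies in the finite dimensional $\kk_9$-module $\iota(L)F$. So $V$ is a $\kk_{10}$-module, and $JV=0$ by Proposition \ref{killJ}. This contradicts $F_0\subseteq V$.
\end{proof}

\section{The $E_n$ series}\label{sec4}

\subsection{The spinor quotient}
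Reducing the coordinates \eqref{roots} modulo $2$ identifies the root lattice modulo $2$ with the set of subsets of $[n]:=\{1,\ldots,n\}$. Addition becomes symmetric difference, and the bilinear form becomes
\[
\langle x,x'\rangle=|x\cap x'|+|x||x'| \pmod 2.
\]
We write $\bar\beta$ for the class of a root $\beta$. The action of $W_m$ is generated by the permutations of $[m]$ and the maps $x\mapsto x+\langle x,T\rangle T$, where $T\subseteq[m]$ and $|T|=3$. In this section all congruences are modulo $4$.

\begin{lem}\label{orbits}
Let $8\leq m\leq n$ and $D\subseteq[n]\setminus[m]$. The subsets $x\subseteq[n]$ with $x\setminus[m]=D$ and $|x|\equiv2,3$ form a single $W_m$-orbit, apart from two possible fixed points. These are $D$ if $|D|\equiv2$, and $[m]\cup D$ if $m+|D|\equiv3$.
\end{lem}
\begin{proof}
The orbit of $x$ under permutations is determined by $k:=|x\cap[m]|$. If $|x|\equiv2$, then $T$ moves $x$ when $|x\cap T|\in\{1,3\}$, and $k$ changes by $+1$ or $-3$. If $|x|\equiv3$, then $T$ moves $x$ when $|x\cap T|\in\{0,2\}$, and $k$ changes by $+3$ or $-1$. So the set is $W_m$-stable. The step $+1$ is available for $1\leq k\leq m-2$ and the step $+3$ for $k\leq m-3$. These steps connect all consecutive admissible values of $k$, except those of the two fixed points.
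\end{proof}

The classes of the real roots of $E_n$ thus form the set $\Delta_n$ of all $x\subseteq[n]$ with $|x|\equiv2,3$, where $[n]$ is omitted if $n\equiv3$.

Let $\gamma_1,\ldots,\gamma_n$ be anticommuting self-adjoint generators of the complex Clifford algebra, with $\gamma_i^2=1$. For $x\subseteq[n]$ let $\gamma_x$ be the ordered product of the $\gamma_i$ with $i\in x$. Then $\gamma_x\gamma_{x'}=(-1)^{\langle x,x'\rangle}\gamma_{x'}\gamma_x$, and $\gamma_x^2=-1$ for $x\in\Delta_n$. By \eqref{relsl} the formula
\[
\sigma_n(Y_i):=\tfrac12\gamma_{\bar\alpha_i}
\]
defines a unitary representation of $\kk_n$ on the Clifford algebra. This is the spinor representation of \cite{dBHP,DKN,HKL}. Its image $\s_n$ has basis $\{\gamma_x\}_{x\in\Delta_n}$. Horn and K\"ohl \cite[Appendix]{HKL} determined its type. With $d:=2^{\lfloor n/2\rfloor}$ it is
\begin{equation}\label{table}
\begin{array}{c|ccccc}
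n\bmod 8&0,2&1&3,7&4,6&5\\ \hline
\s_n&\so_d&\so_d\oplus\so_d&\mathfrak{sl}_d&\mathfrak{sp}_d&\mathfrak{sp}_d\oplus\mathfrak{sp}_d
\end{array}
\end{equation}
where each simple factor acts by $d\times d$ matrices on a simple Clifford module.

\begin{thm}\label{presentation}
For $n\geq9$ the kernel of $\sigma_n$ is the ideal of $\kk_n$ generated by $[Y_9,y_\theta]$. In other words, the relations \eqref{relsl} together with $[Y_9,y_\theta]=0$ give a presentation of $\s_n$.
\end{thm}
\begin{proof}
Let $\q_n$ be the quotient of $\kk_n$ by this ideal. The representation $\sigma_{10}$ kills $J$ by Proposition \ref{killJ}. Hence so does every $\sigma_n$, and $\q_n$ maps onto $\s_n$. It remains to prove that $\dim\q_n\leq|\Delta_n|$. For $n=9$, Lemma \ref{Jgen} gives $\dim\q_9=240=\binom92+\binom93+\binom96+\binom97=|\Delta_9|$.

Let $n\geq10$, and assume the result for $n-1$. The image $\q'$ of $\kk_{n-1}$ in $\q_n$ is then isomorphic to $\s_{n-1}$. For $a\in\Delta_{n-1}$ let $y_a\in\q'$ correspond to $\frac12\gamma_a$. The $\tilde s_i$ with $i<n$ permute the elements $\pm y_a$, so each $\ad y_a$ is locally finite. For a real root $\beta$ let $\ell_\beta$ be the image of $\kk_\beta$ in $\q_n$.

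\smallskip
\emph{Step 1.} We show that for $a\in\Delta_{n-1}$,
\begin{equation}\label{step1}
[y_a,Y_n]=0\ \text{ if }\langle a,\bar\alpha_n\rangle=0,\qquad
[y_a,[y_a,Y_n]]=-Y_n\ \text{ if }\langle a,\bar\alpha_n\rangle=1.
\end{equation}
We have $\langle a,\bar\alpha_n\rangle=1$ if and only if $n-1\in a$. By Lemma \ref{orbits} these $a$ form the $W_{n-2}$-orbit of $\bar\alpha_{n-1}$. Since $\kk_{n-2}$ commutes with $Y_n$, the second formula follows from \eqref{relsl}, and the first formula holds for $a\in\Delta_{n-2}$.

The only remaining case is $a=\nu:=[n-2]$ with $n\equiv1$. Then $n\geq13$. Put $b:=\{1,n-1\}$. The elements $y_b$ and $y_{b+\nu}$ are standard generators of a copy of $\kk(A_2)=\so_3$, with bracket $\pm y_\nu$, and both satisfy the second formula in \eqref{step1}. The associated graded of the module $U(\so_3)Y_n$ is therefore a quotient of $U(\mathfrak{n}(A_2))$ by the left ideal generated by $e_1^2$ and $e_2^2$. That quotient is the adjoint representation of $\mathfrak{sl}_3$, of dimension $8$. So the eigenvalues of $\ad y_\nu$ which occur in $Y_n$ have modulus at most $\frac72$.

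On the other hand, by \eqref{table} the algebra $\q'$ is $\so_{2M}$ or $\mathfrak{sp}_{2M}$ with $M=2^{(n-3)/2}\geq32$. The element $y_\nu$ has eigenvalues $\pm\frac\ii2$ on $\C^{2M}$, so its centralizer is $\mathfrak{gl}_M$. This centralizer is spanned by $y_\nu$ and the $y_a$ with $a\in\Delta_{n-2}$. Hence each nonzero $\ad y_\nu$-eigencomponent of $Y_n$ spans a one-dimensional $\mathfrak{gl}_M$-module inside the finite dimensional module $U(\q')Y_n$. Its weight is $(k,\ldots,k)$ with $k\in\frac12\Z$, and its eigenvalue is $\ii kM/2$. This number is zero or has modulus at least $8$. We conclude that $[y_\nu,Y_n]=0$.

\smallskip
\emph{Step 2.} We show that for $\beta\in W_{n-1}\alpha_n$ the line $\ell_\beta$ depends only on $\bar\beta$.

Conjugating \eqref{step1} shows, for $i<n$, that $[Y_i,\ell_\beta]=0$ and $\ell_{s_i\beta}=\ell_\beta$ if $(\beta,\alpha_i)$ is even, and that $[Y_i,\ell_\beta]=\ell_{s_i\beta}$ if $(\beta,\alpha_i)$ is odd. Attach to $\beta$ the position $((\beta,\alpha_i)\bmod 2)_i$. The reflections of the second kind are exactly the legal moves. By induction on the length in $W_{n-1}$ we get $\ell_\beta=\ell_{\beta'}$, where $\bar\beta'=\bar\beta$ and $\beta'$ is obtained from $\alpha_n$ by a legal word. The class $\bar\beta$ determines the parity with which each letter occurs in this word. By Proposition \ref{game}\,{\bf a} it determines the value of the word, hence its image in $W_n$, and hence $\beta'$.

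By Lemma \ref{orbits} the $W_{n-1}$-orbit of $\bar\alpha_n$ is $X:=\{x\in\Delta_n\mid n\in x\}$. So we have lines $\ell_x$ for $x\in X$, and for $a\in\Delta_{n-1}$,
\begin{equation}\label{step2}
[y_a,\ell_x]=0\ \text{ if }\langle a,x\rangle=0,\qquad [y_a,\ell_x]=\ell_{x+a}\ \text{ if }\langle a,x\rangle=1.
\end{equation}
Put $N:=\sum_{x\in X}\ell_x$.

\smallskip
\emph{Step 3.} Call a pair $x,x'\in X$ \emph{exceptional} if $n\equiv0$ and $x+x'=[n-1]$. This property is $W_{n-1}$-invariant. We show that for all other pairs,
\begin{equation}\label{step3}
[\ell_x,\ell_{x'}]\subseteq\q',\qquad\text{and}\qquad[\ell_x,\ell_{x'}]=0\ \text{ if }\langle x,x'\rangle=0.
\end{equation}
We may assume that $x=\bar\alpha_n$ and $x'\neq x$. By Lemma \ref{orbits} with $m=n-2$ we may also assume that $x'$ is $\{1,n\}$ or $\{1,n-1,n\}$. These are the classes of the roots $\epsilon_n-\epsilon_1$ and $\epsilon_1+\epsilon_{n-1}+\epsilon_n$, which lie in $W_{n-1}\alpha_n$. In the first case the bracket is $\ell_{\epsilon_{n-1}-\epsilon_1}\subseteq\q'$. In the second case the root is orthogonal to $\alpha_n$, so its sum and difference with $\alpha_n$ are not roots, and the bracket vanishes.

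If $n\not\equiv0$, then $\q'+N$ is a subalgebra containing all generators. Its dimension is at most $|\Delta_{n-1}|+|X|=|\Delta_n|$, and we are done.

\smallskip
\emph{Step 4.} Let $n\equiv0$ and $\nu:=[n-1]$. Now $|\Delta_n|=|\Delta_{n-1}|+|X|+1$. For $a\in\Delta_{n-1}$ and $x\in X$ we have $\langle a,\nu\rangle=0$, $\langle x,\nu\rangle=1$ and $x+\nu\in X$. Put $Z_x:=[\ell_x,\ell_{x+\nu}]$.

If $\langle a,x\rangle=1$, then $[\ell_x,\ell_{x+\nu+a}]=0$ by \eqref{step3}. Applying $\ad y_a$ gives $Z_{x+a}=Z_x$. So $Z:=Z_x$ does not depend on $x$, and $\dim Z\leq1$.

For $i<n$ choose $x\in X$ with $\langle\bar\alpha_i,x\rangle=0$. Then \eqref{step2} gives $[Y_i,Z]=0$. For $x=\{1,n\}$, the Jacobi identity and \eqref{step3} give $[Y_n,Z]\subseteq[\q',N]\subseteq N$. Hence $\q'+N+Z$ contains all $Y_i$ and is stable under all $\ad Y_i$. It therefore equals $\q_n$, and $\dim\q_n\leq|\Delta_n|$.
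\end{proof}

\subsection{The classification}
The next theorem contains Theorem \ref{main}\,{\bf a}.

\begin{thm}\label{rigid}
Let $n\geq10$. A representation of $\kk_n$ factors through $\sigma_n:\kk_n\to\s_n$ in each of the following cases.\\
{\bf a.} It is bounded unitary.\\
{\bf b.} Its restriction to $\kk_9$ is a sum of finite dimensional irreducible modules.\\
The irreducible bounded unitary representations of $\kk_n$ are exactly the pullbacks of the finite dimensional irreducible representations of $\s_n$.
\end{thm}
\begin{proof}
The representation kills $J$, by Proposition \ref{bounded} or Proposition \ref{killJ}. So it kills $\ker\sigma_n$, by Theorem \ref{presentation}. The real span of the $\gamma_x$ ($x\in\Delta_n$) is a compact real form of the semisimple Lie algebra $\s_n$, and this gives the last statement.
\end{proof}

In particular, if a finite dimensional representation of $\kk_n$ does not factor through $\s_n$, then the image of the maximal compact subalgebra is noncompact, and the restriction to $\kk_9$ is not completely reducible. The noncompactness found in the examples of \cite{KNV} is thus unavoidable.

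Let $K(E_n)$ be the subgroup fixed by the Chevalley involution in the simply connected split real Kac-Moody group of type $E_n$. It is generated by the circles $K_i=\exp(\mathbb{R}Y_i)$. It is the universal completion of the amalgam of the subgroups $\langle K_i,K_j\rangle$, which are $\mathrm{SO}(3)$ for $i\sim j$ and $K_i\times K_j$ otherwise, see \cite{GHKW}.

Let $S_n$ be the simply connected compact group with complexified Lie algebra $\s_n$. For $i\sim j$ the elements $\exp(2\pi\sigma_n(Y_i))$ and $\exp(2\pi\sigma_n(Y_j))$ of $S_n$ coincide, since both are the image of $-1\in\mathrm{SU}(2)$. Their common value $\zeta$ is therefore central, and $\zeta^2=1$.

\begin{cor}\label{group}
For $n\geq10$ there is a surjective homomorphism $K(E_n)\to S_n/\langle\zeta\rangle$ through which every homomorphism from $K(E_n)$ to a compact Lie group factors. The target is the half-spin group $\mathrm{Spin}(32)/\Z_2$ for $n=10$, and $\mathrm{SU}(32)/\{\pm1\}$ for $n=11$.
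\end{cor}
\begin{proof}
The map $\sigma_n$ integrates to compatible homomorphisms from the groups $\langle K_i,K_j\rangle$ to $S_n/\langle\zeta\rangle$. The resulting homomorphism on $K(E_n)$ is surjective because the $\sigma_n(Y_i)$ generate the Lie algebra.

A homomorphism $K(E_n)\to\mathrm{U}(N)$ is continuous on each $\mathrm{SO}(3)$ by van der Waerden's theorem \cite{vdW}, hence on each $K_i$. Its derivatives along the $K_i$ satisfy \eqref{relsl}. By Theorem \ref{rigid} they define a representation of $S_n$. This representation kills $\zeta$ and agrees with the given one on all $K_i$. For $n=10,11$ the element $\zeta$ acts as $-1$ on $\C^{32}$, which identifies the quotient.
\end{proof}

\begin{rema}
Boundedness cannot be dropped from Theorem \ref{rigid}\,{\bf a}. The adjoint representation of $\kk_n$ is unitary for the standard invariant form, and it does not factor through $\s_n$.
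\end{rema}

\section{The remaining Cartan matrices}\label{sec5}

\subsection{Representations attached to the game}
Let $\Gamma$ be a finite simple graph with vertex set $I$. On a finite dimensional Hilbert space $S$ choose unitary operators $G_i$ ($i\in I$) with $G_i^2=-1$, such that $G_i$ and $G_j$ anticommute if $i\sim j$ and commute otherwise. The regular representation of a twisted group algebra of $\F_2^I$ will do. Let $\Omega$ be the Hilbert space with the positions as orthonormal basis.

For a representation $\rho$ of $R(\Gamma)$ on a space $V$, define involutions $T_i$ of $\Omega\otimes V$ by
\[
T_i(\xi\otimes v):=
\begin{cases}
s_i\xi\otimes\rho(r_i)v&\text{ if }\xi_i=1,\\
\xi\otimes v&\text{ if }\xi_i=0.
\end{cases}
\]

\begin{lem}\label{construction}
The formula $Y_i\mapsto G_i\otimes(T_i-\frac12)$ defines a representation of $\kk(\Gamma)$ on $S\otimes\Omega\otimes V$. The eigenvalues of $Y_i$ lie in $\{\pm\frac\ii2,\pm\frac{3\ii}2\}$, and the representation is unitary if $\rho$ is.
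\end{lem}
\begin{proof}
If $i\not\sim j$, then $T_i$ and $T_j$ commute. Let $i\sim j$. Positions with $(\xi_i,\xi_j)=(0,0)$ are fixed by $T_i$ and $T_j$. The other positions fall into triples $\xi$, $s_i\xi$, $s_js_i\xi$, on which $(\xi_i,\xi_j)$ takes the values $(1,0)$, $(1,1)$, $(0,1)$. On the vectors
\[
\xi\otimes v,\qquad s_i\xi\otimes\rho(r_i)v,\qquad s_js_i\xi\otimes\rho(r_jr_i)v
\]
the operators $T_i$ and $T_j$ act as the transpositions $(12)$ and $(23)$. So they generate a representation of the symmetric group on three letters which does not contain the sign character. With $F_i:=T_i-\frac12$ we get
\[
F_i^2F_j+2F_iF_jF_i+F_jF_i^2-F_j=2\bigl(T_iT_jT_i-T_iT_j-T_jT_i+T_i+T_j-1\bigr)=0.
\]
Since $G_i$ and $G_j$ anticommute and $G_i^2=-1$, this is the first relation in \eqref{relsl}. The other statements are clear.
\end{proof}

\subsection{Simply laced covers}
We use the covers of \cite{HKL}. A \emph{cover} of an indecomposable $A=(a_{ij})_{i,j=1}^n$ is a connected finite simple graph $\Gamma$ with vertex set $I_1\sqcup\cdots\sqcup I_n$, such that there are no edges inside any $I_i$, and each vertex in $I_j$ has exactly $-a_{ij}$ neighbours in $I_i$ for $i\neq j$.

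\begin{lem}\label{cover}
Let $A$ be indecomposable and symmetrizable.\\
{\bf a.} The matrix $A$ has a cover $\Gamma$, and $Y_i\mapsto\sum_{p\in I_i}Y_p$ defines a homomorphism $\kk(A)\to\kk(\Gamma)$.\\
{\bf b.} If $\Gamma$ is of type $A_m$, $D_m$ or $E_m$, then $A$ is of finite type or of type $E_m$.
\end{lem}
\begin{proof}
{\bf a.} By symmetrizability there are positive integers $N_i$ with $N_ja_{ij}=N_ia_{ji}$. We may assume that $N_i$ is divisible by every nonzero $a_{ij}$. Take $|I_i|=N_i$. If $a_{ij}<0$, join $I_i$ to $I_j$ by disjoint complete bipartite graphs, each with $-a_{ij}$ vertices in $I_i$ and $-a_{ji}$ vertices in $I_j$. Any connected component is a cover.

Let $p'\in I_j$. The operators $\ad Y_p$ ($p\in I_i$) commute. On the space that they generate from $Y_{p'}$, exactly $-a_{ij}$ of them have square $-1$ and the others vanish. Their sum is thus diagonalizable there, with eigenvalues among the numbers $-\ii(a_{ij}+2k)$, $0\leq k\leq-a_{ij}$. This gives \eqref{rel}.

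{\bf b.} Restrict the quadratic form of $\Gamma$ to the vectors which are constant on each $I_i$. The restriction has matrix $(|I_j|a_{ij})$, which is a symmetrization of $A$. So $A$ is of finite type if $\Gamma$ is. Now let $\Gamma=E_m$ with $m\geq9$. In a cover which is a tree, any two vertices of the same $I_i$ are related by a graph automorphism, as one sees by matching their neighbours successively. The graph $E_m$ has no nontrivial automorphism. So every $I_i$ is a single vertex, and $A=E_m$.
\end{proof}

\subsection{Proof of Theorem \ref{main}\,{\bf b}}
First let $A=E_9$. For $|a|=1$ and $a\neq\pm1$, evaluation at $t=a$ maps the $Y_i$ into the compact real form of $\mathfrak{e}_8$. Composing with the adjoint representation gives irreducible unitary representations of dimension $248$, in which the eigenvalues of the $Y_i$ lie in $\ii\Z$. The kernel determines $a+a^{-1}$, so uncountably many of them are inequivalent.

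In all other cases choose a cover $\Gamma$ of $A$, with vertex set $I$. By Lemma \ref{cover}\,{\bf b} it satisfies the hypothesis of Proposition \ref{game}\,{\bf b}. Write $R:=R(\Gamma)$. Lemma \ref{construction} for the regular representation of $R$, together with Lemma \ref{cover}\,{\bf a}, gives an algebra homomorphism
\[
\Pi:U(\kk(A))\to\End(S\otimes\Omega)\otimes\C[R],\qquad
\Pi(Y_i)=\sum_{p\in I_i}\bigl(M_p\otimes r_p+M_p'\otimes1\bigr).
\]
Here $M_p'\in\End(S\otimes\Omega)$, and $M_p$ is the tensor product of $G_p$ with the operator which sends $\xi$ to $s_p\xi$ if $\xi_p=1$ and to zero otherwise. Note that $M_p$ and $M_{p'}$ commute if $p\not\sim p'$.

The image of $\Pi$ is infinite dimensional. Indeed, let $(p_1,\ldots,p_k)$ be a legal reduced word with value $g$, and let $p_l\in I_{i_l}$. All words of length $k$ with value $g$ are obtained from it by swaps. So the coefficient of $g$ in $\Pi(Y_{i_k}\cdots Y_{i_1})$ is a positive integer multiple of $M_{p_k}\cdots M_{p_1}$. It is nonzero because the word is legal. By Proposition \ref{game}\,{\bf b} this happens for infinitely many $g$.

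Next we need a family of unitary representations of $R$. For real $\tau$ let $B_\tau$ be the symmetric form on $\C^I$ with $B_\tau(v_p,v_p)=2$, with $B_\tau(v_p,v_{p'})=-\tau$ for $p\sim p'$, and with all other products of basis vectors zero. Put
\[
\rho_\tau(r_p)v:=v-B_\tau(v_p,v)v_p.
\]
This is a representation of $R$ whose matrix entries lie in $\Z[\tau]$. It is unitary for small $\tau$, because $B_\tau$ is then positive definite on $\mathbb{R}^I$. The image of $\rho_0$ is finite. The representation $\rho_2$ is the geometric representation of $R$, which is faithful by Tits' theorem \cite{Da}. Hence $\rho_\tau$ is faithful for transcendental $\tau$. For such $\tau$ the sum $\bigoplus_{m\geq0}\rho_\tau^{\otimes m}$ is a faithful $\C[R]$-module, since polynomials separate the points of any finite set of matrices.

Let $\pi_{\tau,m}:=(\mathrm{id}\otimes\rho_\tau^{\otimes m})\circ\Pi$. For small $\tau$ this is a finite dimensional unitary representation of $\kk(A)$. The eigenvalues of $Y_i$ lie in $\frac\ii2\Z$, because the $Y_p$ with $p\in I_i$ commute. For each $b\in U(\kk(A))$ the trace of $\pi_{\tau,m}(b)$ is a polynomial in $\tau$.

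Suppose that all these polynomials are constant. Completely reducible representations are determined by their traces, so $\pi_{\tau,m}\simeq\pi_{0,m}$ for all $m$ and all small $\tau$. For a small transcendental $\tau$ we obtain
\[
\ker\Pi=\bigcap_m\ker\pi_{\tau,m}=\bigcap_m\ker\pi_{0,m}.
\]
The right hand side has finite codimension, since $\rho_0$ has finite image. This contradicts the fact that $\Pi$ has infinite dimensional image.

So for some $m$ the unitary representations $\pi_{\tau,m}$ fall into uncountably many equivalence classes. Their irreducible summands then also fall into uncountably many classes, and uncountably many of these have the same dimension. \qed

\end{document}
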